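\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\frS}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
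\DeclareMathOperator{\PGL}{PGL}

\title{Class Numbers Modulo 4 and Mordell's Sign Problem over Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a prime $p\equiv3\pmod 4$, Mordell expressed the sign $((p-1)/2)!\equiv\pm1\pmod p$ through the class number $h(-p)$ modulo $4$. Whether the two signs are equally frequent is an old open question. We settle this question over $\F_q[t]$ for every $q\equiv3\pmod4$. If $n$ is odd and not a perfect square, then \emph{exactly} half of the monic irreducible polynomials $P$ of degree $n$ give a curve $y^2=P(t)$ with class number $1$ modulo $4$. In square degrees exact balance can fail, and we prove equidistribution with a power saving. The proof studies the trace of Frobenius composed with an $n$-cycle on the intersection cohomology of the Vandermonde double cover.
\end{abstract}

\maketitle
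\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Half factorials and class numbers}
Let $p>3$ be a prime with $p\equiv3\pmod4$. By Wilson's theorem, $((p-1)/2)!\equiv\pm1\pmod p$. Dirichlet \cite{Dir} asked which sign occurs, and Mordell \cite{Mor} gave the answer in the form
\begin{equation}\label{mordell}
\Big(\frac{p-1}{2}\Big)!\equiv(-1)^{(h(-p)+1)/2}\pmod p,
\end{equation}
where $h(-p)$ is the class number of $\Q(\sqrt{-p})$, an odd integer. One expects each sign to occur for half of these primes. We call this \emph{Mordell's sign problem}. To our knowledge it is open.

The $2$-part of the class group is trivial here. The residue of $h(-p)$ modulo $4$ depends on its $\ell$-parts for all primes $\ell\equiv3\pmod4$ at once. Results of Cohen--Lenstra type, which treat finitely many $\ell$ at a time, therefore do not determine its distribution.

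\subsubsection{Class numbers over function fields}
Let $P\in\F_q[t]$ be monic and irreducible of odd degree $n$, with $q$ odd. Write $h(P)$ for the class number of $\F_q[t,\sqrt P]$, which is also the number of $\F_q$-points on the Jacobian of $y^2=P(t)$. Again $h(P)$ is odd. The analogue of Mordell's problem asks for its distribution modulo $4$ when $q\equiv3\pmod4$ is fixed and $n\to\infty$.

The size of $h(P)$ has been studied by Andrade and Shamesaldeen \cite{AS}. The $\ell$-parts of class groups of quadratic function fields, for $\ell$ odd and $q$ large, are the subject of the work of Ellenberg--Venkatesh--Westerland \cite{EVW} and Landesman--Levy \cite{LL}.

The closest earlier result concerns $q\equiv1\pmod4$. In that case $h(P)$ modulo $4$ is the quartic character of $\disc P$. This is essentially a quartic Gauss sum, so the question is part of Patterson's problem on Gauss sums at primes. Ma \cite{Ma} bounds the sum of the normalized quartic Gauss sums over primes of degree $n$ by $4^{n-1}q^{(3n+1)/4}/n$, using a vanishing line for the homology of braid groups. The factor $4^{n-1}$ comes from Betti numbers, and the bound gives equidistribution for $q>256$. For $q\equiv3\pmod4$ there is no quartic character of $\F_q^\times$, and we know of no earlier result with $q$ fixed. Homological vanishing is a geometric statement and is available there too, but with such Betti bounds it can only reach large $q$.

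\subsubsection{Cancellation from irrationality}
We find that the discrepancy between the two residue classes is usually zero. Apart from terms of lower degree, it is the trace of Frobenius composed with an $n$-cycle on a representation of the symmetric group. Since $-1$ is not a square in $\F_q$, Frobenius anticommutes with odd permutations. This makes the trace equal to $\sqrt n$ times a sum of Frobenius eigenvalues, and we prove that these eigenvalues are Gaussian integers. An ordinary integer of this form vanishes unless $n$ is a square.

\subsection{Main results}
Throughout the article, $q\equiv3\pmod4$ is a prime power.

\subsubsection{Geometric result}
Let $\Delta_n=\prod_{0\le i<j<n}(x_j-x_i)$, and let $\xi$ be the quadratic character. Let $\cK_n$ be the intersection complex on $\A^n$ that extends the Kummer sheaf $\cL_\xi(\Delta_n)$ placed in degree $0$. Put
\[
H_n^i=H^i_c(\A^n_{\overline\F_q},\cK_n).
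\]
This space carries the geometric Frobenius $F$ and an action of the symmetric group $\frS_n$ commuting with $F^2$; see \S\ref{setup}. Let $V_r$ be the $r$-th exterior power of the standard $(n-1)$-dimensional representation of $\frS_n$.

\begin{thm}\label{geom}
Let $n>1$ be odd, and put $M_n^i=\Hom_{\frS_n}(V_{(n-1)/2},H_n^i)$ and $M_n=\bigoplus_iM_n^i$.
\begin{enumerate}
\item $M_n^i=0$ unless $i$ is even and $n+2\le i\le(3n+1)/2$. The operator $F^4$ has the single eigenvalue $q^{2i}$ on $M_n^i$.
\item $\dim M_n\le \exp(\pi\sqrt{2n})$.
\item $\dim M_n$ is odd if and only if $n$ is a perfect square.
\end{enumerate}
\end{thm}

\subsubsection{Arithmetic result}
For odd $n$, let $N_n^{\pm}(q)$ be the number of monic irreducible $P\in\F_q[t]$ of degree $n$ with $h(P)\equiv\pm1\pmod4$.

\begin{thm}\label{main}
Let $q\equiv3\pmod4$ and let $n$ be odd.
\begin{enumerate}
\item If $n$ is not a perfect square, then $N_n^+(q)=N_n^-(q)$.
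\item For every odd $n$,
\[
|N_n^+(q)-N_n^-(q)|\le 2\exp(\pi\sqrt{2n})\,q^{(3n+1)/4}.
\]
\item If $n$ is a perfect square, then $N_n^+(q^e)\ne N_n^-(q^e)$ for infinitely many odd $e$.
\end{enumerate}
\end{thm}

Since $N_n^+(q)+N_n^-(q)\sim q^n/n$, each residue class has density $1/2$ for every $q\equiv3\pmod4$, including $q=3$. Part (3) shows that no square degree can be added to part (1).

\begin{remark}
For $q=3$ the link with \eqref{mordell} is especially direct. The monic polynomials of degree less than $n$ form a half-system modulo $P$, and their product is $\pm1$ modulo $P$. By Proposition \ref{congruence}, part (1) says that each sign occurs for exactly half of the primes of any odd non-square degree.
\end{remark}

\begin{remark}
For $n\equiv3\pmod4$, part (1) follows from the involution $P(t)\mapsto-P(-t)$. The substance is the case $n\equiv1\pmod4$, where $h(P)$ modulo $4$ is invariant under all of $\PGL_2(\F_q)$; see Lemma \ref{mobius}. We prove nothing about the original problem over $\Z$.
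\end{remark}

\subsection{Example: degree nine}
In the first non-trivial square degree we determine the size of the discrepancy.

\begin{thm}\label{nine}
For every $q\equiv3\pmod4$ we have $|N_9^+(q)-N_9^-(q)|=q^4(q^2-1)/3$.
\end{thm}

Thus the $48$ primes of degree $5$ in $\F_3[t]$ split into classes of sizes $24$ and $24$, while the $2184$ primes of degree $9$ split into classes of sizes $1200$ and $984$.

\subsection{Outline of the proof}

\subsubsection{Linear algebra: sign-twisted operators}
In \S\ref{linear} we consider an operator that commutes with $\frS_n$ up to the sign character. Its trace against an $n$-cycle sees only the isotypic part of $V_{(n-1)/2}$, and it acquires a factor $\sqrt{\pm n}$.

\subsubsection{Intersection cohomology of the Vandermonde cover}
In \S\ref{cohomology} we identify the multiplicity spaces of the $V_r$ with pieces of one of Sawin's multiple Dirichlet series \cite{Saw}. The main external input is its functional equation, proved in the preprint of Sawin and Whitehead \cite{SW} and stated below as Theorem \ref{FE}. The series is of affine type, so the functional equation leaves its diagonal coefficients undetermined, as in \cite{Whi}. Here the action of $\frS_n$ supplies the missing information, and Theorem \ref{geom} follows.

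\subsubsection{Twisted traces and class numbers}
In \S\ref{traces} we prove the analogue of \eqref{mordell}, apply the trace formula, and remove the contribution of proper subfields by induction. This proves Theorem \ref{main}. Degrees five and nine are worked out in \S\ref{examples}.

\section{Notations and conventions}

\subsection{Sheaves}
Fix a prime $\ell\nmid q$ and an isomorphism $\overline\Q_\ell\cong\C$. Cohomology is taken over $\overline\F_q$. We write $\Fr$ for the $q$-power Frobenius morphism and $F$ for its action on cohomology. For a multiplicative character $\chi$ and a function $f$, the Kummer sheaf $\cL_\chi(f)$ on $\{f\neq0\}$ has trace function $\chi\circ f$.

\subsection{Intersection complexes}
For a lisse sheaf $\cL$ on a dense open subset $j:U\hookrightarrow\A^n$, put $\IC(\cL)=j_{!*}(\cL[n])[-n]$. We use the following standard facts from \cite{BBD}. This construction commutes with duality, smooth pull-back, finite surjective push-forward, external products, and tensoring by lisse sheaves. It preserves purity. For $i>0$ the support of $\mathcal H^i\IC(\cL)$ has dimension less than $n-i$.

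\subsection{Symmetric groups}
The representations $V_0,\dots,V_{n-1}$ of $\frS_n$ are irreducible and correspond to the hook partitions. We set $V_{-1}=V_n=0$. For $a+b=n\ge1$ we have
\begin{equation}\label{hooks}
V_r\otimes\sgn\cong V_{n-1-r},\qquad
\operatorname{Ind}_{\frS_a\times\frS_b}^{\frS_n}(1\boxtimes\sgn)\cong V_b\oplus V_{b-1}.
\end{equation}
Hook representations are a standard tool for detecting irreducible polynomials; see for instance \cite{Saw21}.

\section{Linear algebra: sign-twisted operators}\label{linear}
This section contains the two algebraic facts that we need about traces.

\begin{setting}\label{twisted}
Let $n=2m+1>1$. Let $(H,\rho)$ be a finite-dimensional complex representation of $\frS_n$, and let $F$ be an invertible operator on $H$ such that
\begin{equation}\label{anti}
F\rho(w)=\sgn(w)\rho(w)F\qquad(w\in\frS_n).
\end{equation}
Put $M=\Hom_{\frS_n}(V_m,H)$, on which $F^2$ acts.
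\end{setting}

\begin{prop}\label{sqrt}
For each $n$-cycle $\sigma$ there is a number $\kappa$, with $\kappa^2=(-1)^mn$, that has the following property. In Setting \ref{twisted}, there is an operator $F_M$ on $M$ with $F_M^2=F^2$ and
\[
\tr(\rho(\sigma)F^e,H)=\kappa\tr(F_M^e,M)\qquad\text{for all odd }e\ge1.
\]
\end{prop}

\begin{proof}
Write $H=\bigoplus_\lambda W_\lambda\otimes M_\lambda$, where $W_\lambda$ is the irreducible representation attached to a partition $\lambda$. For odd $e$, the operator $F^e$ maps the summand for $\lambda$ to the summand for the transposed partition. So only self-conjugate $\lambda$ contribute to the trace.

For such $\lambda$, the restriction of $W_\lambda$ to the alternating group is a sum $W_\lambda^+\oplus W_\lambda^-$, and odd permutations interchange the two summands. Let $J_\lambda$ act by $\pm1$ on $W^\pm_\lambda$. It satisfies \eqref{anti}, so Schur's lemma gives $F=J_\lambda\otimes F_\lambda$ on $W_\lambda\otimes M_\lambda$. The contribution of $\lambda$ is therefore
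\[
\big(\tr(\sigma,W_\lambda^+)-\tr(\sigma,W_\lambda^-)\big)\tr(F_\lambda^e).
\]
By Frobenius's formula \cite[Proposition 5.3]{FH}, the characters of $W_\lambda^\pm$ differ only on permutations whose cycle lengths are the diagonal hook lengths $h_1,\dots,h_s$ of $\lambda$. There the difference is a square root of $(-1)^{(n-s)/2}h_1\cdots h_s$. For an $n$-cycle this forces $s=1$, that is, $W_\lambda=V_m$.
\end{proof}

\begin{lemma}\label{powers}
For a finite multiset $B\subset\C^\times$, put $p_B(e)=\sum_{\beta\in B}\beta^e$ for odd $e\geq1$.
\begin{enumerate}
\item If $p_B=p_{B'}$ and $|\beta|>|\beta'|$ for all $\beta\in B$ and $\beta'\in B'$, then $p_B=p_{B'}=0$.
\item If $B$ has odd cardinality and $|\beta|\ge R>0$ for all $\beta\in B$, then $\limsup_e|p_B(e)|R^{-e}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=2k+1$ and group the terms by $\lambda=\beta^2$. This gives $p_B(e)=\sum_\lambda a_\lambda\lambda^k$, where $a_{\beta^2}$ is $\beta$ times the difference of the multiplicities of $\beta$ and $-\beta$. Distinct geometric progressions are linearly independent, which proves (1).

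In (2), some $a_\lambda$ is non-zero. Let $R_1\geq R^2$ be the largest $|\lambda|$ with $a_\lambda\ne0$. The mean of $|p_B(2k+1)|^2R_1^{-2k}$ over $k$ tends to $\sum_{|\lambda|=R_1}|a_\lambda|^2>0$.
\end{proof}

\section{Intersection cohomology of the Vandermonde cover}\label{cohomology}
The goal of this section is Theorem \ref{geom}.
\begin{itemize}
\item In \S\ref{setup}, we construct the action of $\frS_n$ and establish purity.
\item In \S\ref{functional}, we turn the functional equation into a recursion.
\item In \S\ref{eigen}, we determine the eigenvalues of $F^4$.
\item In \S\ref{betti}, we prove a product formula for the dimensions.
\end{itemize}

\subsection{Geometric setup}\label{setup}

\subsubsection{The symmetric group action}
Let $Y_n$ be the double cover $y^2=\Delta_n(x)$ of $\{\Delta_n\neq0\}\subset\A^n$. The sheaf $\cL_\xi(\Delta_n)$ is the part of the push-forward of the constant sheaf on which $y\mapsto-y$ acts by $-1$. Over $\F_{q^2}$, the group
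\[
\widetilde\frS_n=\{(w,z)\in\frS_n\times\mu_4:z^2=\sgn(w)\}
\]
acts on $Y_n$ by $(x,y)\mapsto(wx,zy)$. Hence $\cK_n=\IC(\cL_\xi(\Delta_n))$ is $\widetilde\frS_n$-equivariant. The group acts on $H_n^i$ and on the stalk at the origin
\[
L_n^i=\mathcal H^i(\cK_n)_0,
\]
and the element $(1,-1)$ acts by $-1$.

Fix a faithful character $\zeta$ of $\mu_4(\F_{q^2})$. Then $\rho(w)=\zeta(z)^{-1}(w,z)$ is independent of the choice of $z$, and it defines an action of $\frS_n$ on $H_n^i$ and $L_n^i$. An even permutation $w$ acts through $(w,1)$. Since $q\equiv3\pmod 4$, we have
\[
\Fr\circ(w,z)=(w,z^q)\circ\Fr,\qquad z^q=\sgn(w)z.
\]
Therefore $F$ satisfies \eqref{anti} on both $H_n^i$ and $L_n^i$.

\begin{lemma}\label{basic}
Let $n\ge1$.
\begin{enumerate}
\item If $n\equiv2,3\pmod4$, then $H_n^i=L_n^i=0$ for all $i$.
\item There is a perfect Frobenius-equivariant pairing $H_n^{2n-i}\times L_n^i\to\overline\Q_\ell(-n)$, which $\rho(w)$ multiplies by $\sgn(w)$.
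\item Both $H_n^i$ and $L_n^i$ are pure of weight $i$.
\item If $n>1$, then $L_n^i=0$ for $i>n-2$, and $H_n^i=0$ for $i<n+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\Delta_n$ is homogeneous of degree $n(n-1)/2$. So the pull-back of $\cK_n$ under scaling $\Gm\times\A^n\to\A^n$ is $\cL_\xi^{\otimes n(n-1)/2}\boxtimes\cK_n$. Suppose that $n(n-1)/2$ is odd. Pushing forward to $\Gm$ with compact supports identifies the constant sheaf $H_n^i$ with $\cL_\xi\otimes H_n^i$. Restricting to $\Gm\times\{0\}$ does the same for $L_n^i$. Since $\cL_\xi$ is geometrically non-constant, (1) follows.

We may now assume that $n(n-1)/2$ is even, so that $\cK_n$ is $\Gm$-equivariant. By the contraction lemma \cite{Spr}, restriction to the origin is an isomorphism $H^i(\A^n,\cK_n)\cong L_n^i$. The self-duality of $\cL_\xi(\Delta_n)$ is $\widetilde\frS_n$-invariant, and $\zeta(z)^2=\sgn(w)$. Poincar\'e duality then gives (2).

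As $\cK_n$ is pure of weight $0$, its stalk $L_n^i$ has weights at most $i$. The same bound holds for $H_n^i$ by \cite{Del}. The pairing in (2) turns these bounds into equalities, proving (3).

Finally, $\cK_n$ is invariant under diagonal translations. If $i>0$ and $L_n^i\ne0$, the support of $\mathcal H^i(\cK_n)$ therefore contains a line, and so $1<n-i$. Together with (2), this proves (4).
\end{proof}

\subsubsection{Multiplicity spaces}
Put $M_{n,r}^i=\Hom_{\frS_n}(V_r,H_n^i)$. For $a+b=n\ge1$, put
\[
H^i_{a,b}=\Hom_{\frS_a\times\frS_b}(1\boxtimes\sgn,H_n^i).
\]
We let $H_{0,0}$ be $\overline\Q_\ell$ in degree $0$, and we omit the superscript when summing over all degrees. By \eqref{hooks} and \eqref{anti}, there are isomorphisms compatible with $F^2$:
\begin{equation}\label{split}
H^i_{a,b}\cong M^i_{n,b}\oplus M^i_{n,b-1},\qquad
M^i_{n,r}\cong M^i_{n,n-1-r},\qquad H^i_{a,b}\cong H^i_{b,a}.
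\end{equation}

Let $X_a=\A^a/\frS_a$ be the space of monic polynomials of degree $a$. On $Y_n$, the function $y$ is a fourth root of the discriminant $\Delta_n^2$, and $(w,z)$ multiplies it by $z$. Thus, over $\F_{q^4}$, the character $\zeta$ of $\widetilde\frS_n$ cuts out the sheaf $\cL_\chi(\disc)$ on the squarefree locus of $X_n$, for a character $\chi$ of order $4$. The sign character cuts out $\cL_{\chi^2}(\disc)$. We also have $\disc(f_1f_2)=\disc(f_1)\disc(f_2)\Res(f_1,f_2)^2$. Pushing $\cK_n$ forward along the finite map $\A^n\to X_a\times X_b$ now gives
\begin{equation}\label{sawin}
H^i_{a,b}\cong H^i_c(X_a\times X_b,\cK_{a,b}),\qquad
\cK_{a,b}=\IC\Big(\cL_\chi\big(\disc(f_1)\Res(f_1,f_2)^2\disc(f_2)^3\big)\Big),
\end{equation}
compatibly with $F^4$.

\subsection{The functional equation}\label{functional}

\begin{setting}\label{bigfield}
Let $Q=q^{4e}$ with $e\ge1$, and put $g=-q^{2e}$, so that $g^2=Q$. Extend $\chi$ to $\F_Q$ by the norm. Define
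\begin{equation}\label{cdef}
c(a,b)=g^{-a-b}\sum_{(f_1,f_2)\in(X_a\times X_b)(\F_Q)}\tr\big(F^{4e},(\cK_{a,b})_{(f_1,f_2)}\big)
=g^{-a-b}\sum_i(-1)^i\tr(F^{4e},H^i_{a,b}),
\end{equation}
and set $c(a,b)=0$ if $a<0$.
\end{setting}

In this setting $\chi(-1)=1$, and the Gauss sums of $\chi$, $\chi^2$ and $\chi^3$ over $\F_Q$ all equal $g$. Indeed, the characteristic $p$ is $3$ modulo $4$, so these Gauss sums are $\pm p$ over $\F_{p^2}$ by Stickelberger's theorem. One then applies the Hasse--Davenport relation to the extension $\F_Q/\F_{p^2}$, whose degree is even.

The trace functions of the $\cK_{a,b}$ are, by construction, the coefficients of Sawin's multiple Dirichlet series \cite{Saw} for the character $\chi$ and the matrix $\left(\begin{smallmatrix}1&2\\2&3\end{smallmatrix}\right)$. We need the following case of the functional equation of Kubota type.

\begin{thm}[Sawin--Whitehead {\cite[\S3]{SW}}]\label{FE}
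In Setting \ref{bigfield}, fix $b\ge0$. For $k\in\Z/4$, put $Z_k(x)=\sum_{a\equiv k\,(4)}c(a,b)x^a$. Then $(1-g^2x^4)Z_k(x)$ is a polynomial, and
\begin{equation}\label{FEeq}
(1-g^2x^4)Z_k(x)=x^{2b}\Big((1-g^2)x^{1-r}Z_k(x^{-1})-gx^{-3}(1-x^4)Z_{2b+1-k}(x^{-1})\Big),
\end{equation}
where $r\in\{1,3\}$ is the residue of $2b+1-2k$ modulo $4$.
\end{thm}

\begin{remark}
We spell out the specialization in the notation of \cite{SW}. The hypotheses there are $Q\equiv1\pmod4$ and $\gcd(4,M_{11}+2)\mid M_{12}$, and both hold. One has $n_1=4$ and $n_{12}=2$. Our variable is $x=Qx_1/g$, in which their reflection becomes $(x,x_2)\mapsto(x^{-1},x^2x_2)$. The scattering matrix is that of the quartic Kubota series of \cite{Hof,Pat}, for a polynomial of degree $2b$. It takes the form \eqref{FEeq} because $\chi(-1)=1$ and every Gauss sum in it equals $g$.
\end{remark}

\begin{cor}\label{recursion}
For all $a\in\Z$ and $b\geq0$ we have
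\begin{align}
c(a,b)-g\,c(a-3,b)&=c(2b-a,b)-g\,c(2b-a-3,b)&&\text{if }a+b\equiv0\pmod4,\label{rec0}\\
c(a,b)-g\,c(a-1,b)&=c(2b-a-2,b)-g\,c(2b-a-3,b)&&\text{if }a+b\equiv1\pmod4,\label{rec1}
\end{align}
and $c(a,b)=0$ if $a+b\equiv2,3\pmod4$.
\end{cor}

\begin{proof}
The last claim is Lemma \ref{basic}(1). Put $A=Z_{-b}$ and $B=Z_{1-b}$, and write $f^*(x)=x^{2b}f(x^{-1})$. Then \eqref{FEeq} reads
\begin{align*}
(1-g^2x^4)A&=(1-g^2)A^*-gx^{-3}(1-x^4)B^*,\\
(1-g^2x^4)B&=(1-g^2)x^{-2}B^*-gx^{-3}(1-x^4)A^*.
\end{align*}
Taking linear combinations shows that both $A-gx^3B$ and $xB-gx^2A$ are fixed by $f\mapsto f^*$. Any pole of either function in $\C^\times$ satisfies $x^4=g^{-2}$, and by this symmetry also $x^4=g^2$. So there are no such poles, and both functions are polynomials. Comparing coefficients gives \eqref{rec0} and \eqref{rec1}.
\end{proof}

\subsection{Frobenius eigenvalues}\label{eigen}

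\begin{prop}\label{tate}
Let $n=a+b$. Then $H_{a,b}^i=0$ unless $i$ is even and $i\le(3n+1)/2$. The only eigenvalue of $F^4$ on $H^i_{a,b}$ is $q^{2i}$.
\end{prop}

\begin{proof}
By purity, eigenvalues from different degrees cannot cancel in \eqref{cdef}. The functions $e\mapsto\beta^e$, for distinct $\beta\in\C^\times$, are linearly independent. Hence the proposition for $(a,b)$ is equivalent to the following statement:
\begin{quote}
There is a Laurent polynomial $P_{a,b}(u)$ with $c(a,b)=P_{a,b}(g)$ for all $e\geq 1$, each of whose exponents is congruent to $n$ modulo $2$ and at most $(n+1)/2$.
\end{quote}
When this holds, we have
\begin{equation}\label{poincare}
P_{a,b}(u)=\sum_i\dim H^i_{a,b}\;u^{i-n}.
\end{equation}

We argue by induction on $n$. The cases $n=0$ and $n\equiv2,3\pmod4$ are clear.

Suppose that $a>b$. Then \eqref{rec0} or \eqref{rec1} expresses $c(a,b)$ through three terms of smaller total degree. One has total degree congruent to $n$ modulo $2$ and satisfies the required conditions by induction. The other two have total degree of the opposite parity and are multiplied by $g$, so their exponents also have the correct parity. If $n\equiv0\pmod4$, their total degree is at most $n-3$, and the exponents are at most $1+(n-2)/2$. If $n\equiv1\pmod4$, their total degree is even and at most $n-1$, and the exponents are at most $1+(n-1)/2$. This settles the case $a>b$. The case $a<b$ follows from \eqref{split}.

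Finally let $a=b\ge1$. By \eqref{split}, $H_{b,b}=M_{n,b}\oplus M_{n,b-1}$ is a direct summand of $H_{b-1,b+1}\oplus H_{b+1,b-1}$, compatibly with the grading and with $F^4$. The proposition is already known for these two spaces.
\end{proof}

\subsection{Betti numbers}\label{betti}
Define
\[
E(x,y)=\sum_{a,b\ge0}(-1)^{a+b}\dim H_{a,b}\;x^ay^b,\qquad \phi(v)=\frac{1-v^4}{1-v}.
\]
By \eqref{split}, the series $E$ is symmetric in $x$ and $y$, and
\begin{equation}\label{Ehooks}
E(x,y)=1+(x+y)\sum_{n\ge1}(-1)^n\sum_{r=0}^{n-1}\dim M_{n,r}\;x^{n-1-r}y^r.
\end{equation}

\begin{prop}\label{product}
We have
\begin{equation}\label{producteq}
E(x,y)=\prod_{j\ge0}\frac{\big(1+(xy)^{2j+1}\big)\big(1-(xy)^{2j+1}\big)^2}{\phi(x^{j+1}y^j)\,\phi(x^jy^{j+1})}.
\end{equation}
\end{prop}

\begin{proof}
Call a power series $\sum s(a,b)x^ay^b$ \emph{balanced} if $s(a,b)=s(2b-a,b)$ for all $a\in\Z$, where coefficients with a negative index are zero. Balanced series form a closed subring of $\Z[[x,y]]$.

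Corollary \ref{recursion} holds for infinitely many values of $g$, so it holds identically for the $P_{a,b}(u)$. We specialize to $u=-1$. By Proposition \ref{tate} and \eqref{poincare}, the numbers $P_{a,b}(-1)$ are the coefficients of $E$. Write $E=E_0+E_1$, where $E_k$ collects the terms of total degree $k$ modulo $4$. The recursion says that $\alpha=E_0+x^3E_1$ and $\beta=xE_1+x^2E_0$ are balanced. Hence so is
\[
\phi(x)E=\alpha+(x^{-1}+1+x)\beta.
\]

Let $\Phi$ be the product of the denominators in \eqref{producteq}. The series
\[
\Phi/\phi(x)=\prod_{j\ge1}\phi(x^{j+1}y^j)\,\phi(x^{j-1}y^j)
\]
is balanced, so $\Phi E$ is balanced. It is also symmetric in $x$ and $y$. Suppose that it has a non-zero coefficient off the diagonal, and choose one with $a+b$ minimal. By symmetry we may take $a>b$. Then the coefficient at $(2b-a,b)$ is also non-zero and off the diagonal, which contradicts minimality. Therefore $\Phi E=G(xy)$ for a power series $G$ in one variable.

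To find $G$, put $y=-x$ and $z=xy=-x^2$. By \eqref{Ehooks} we have $E(x,-x)=1$. Since $\phi(v)\phi(-v)=(1-v^2)(1+v^2)^2$ and $(x^{j+1}y^j)^2=-z^{2j+1}$, we obtain
\[
G(z)=\Phi(x,-x)=\prod_{j\ge0}(1+z^{2j+1})(1-z^{2j+1})^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Write $n=2m+1$. The space $M_n=M_{n,m}$ is a summand of $H_{m+1,m}$. So part (1) follows from Proposition \ref{tate} and Lemma \ref{basic}(4).

For part (2), note that the coefficients of $1\pm v$ and of $1/\phi(v)$ are bounded in absolute value by those of $(1-v)^{-1}$. By \eqref{producteq}, the sum $\sum_{a+b=n}\dim H_{a,b}$ is at most the coefficient of $v^n$ in $\prod_{k\ge1}(1-v^k)^{-3}$. For $v=\exp(-s)$ with $s>0$, the logarithm of this product is
\[
3\sum_{k\geq1}\frac{1}{k(\exp(ks)-1)}\le\frac{\pi^2}{2s}.
\]
The coefficient is thus at most $\exp(ns+\pi^2/(2s))$. Taking $s=\pi/\sqrt{2n}$ proves (2).

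For part (3), apply $\theta=x\partial_x-y\partial_y$ to $E$ and then set $y=-x$, where $E=1$. Formula \eqref{Ehooks} gives
\[
(\theta E)(x,-x)=2\sum_{n\ge1}(-x)^n\sum_r(-1)^r\dim M_{n,r}.
\]
On the other hand, $\theta$ kills functions of $xy$. Put $v_j=(-1)^jx^{2j+1}$. The logarithmic derivative of \eqref{producteq} gives
\[
(\theta E)(x,-x)=-\sum_{j\ge0}\Big(\frac{v_j}{1-v_j}+\frac{v_j}{1+v_j}\Big)=-2\sum_{j\geq0}\frac{v_j}{1-v_j^2},
\]
because the contributions of the factors $1-v_j^4$ cancel in pairs. For odd $n$ we conclude that
\[
\sum_r(-1)^r\dim M_{n,r}=\sum_{d\mid n}(-1)^{(d-1)/2}.
\]
Since $\dim M_{n,r}=\dim M_{n,n-1-r}$, the left side is congruent to $\dim M_n$ modulo $2$. The right side is congruent to the number of divisors of $n$, which is odd exactly when $n$ is a square.
\end{proof}

\section{Twisted traces and class numbers}\label{traces}
We now deduce Theorem \ref{main}. In this section $n$ is odd.
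\begin{itemize}
\item In \S\ref{mordellsec}, we express the discrepancy as a character sum.
\item In \S\ref{tracesec}, we compare this sum with traces on $H_n$ and $L_n$.
\item In \S\ref{proofsec}, we complete the proof.
\end{itemize}

\subsection{Mordell's congruence}\label{mordellsec}
For $\alpha$ of degree $n$ over $\F_q$, put
\[
\delta(\alpha)=\Delta_n(\alpha,\alpha^q,\dots,\alpha^{q^{n-1}}).
\]
An $n$-cycle is even, so $\delta(\alpha)$ lies in $\F_q^\times$ and depends only on the minimal polynomial of $\alpha$.

\begin{prop}\label{congruence}
Let $P$ be the minimal polynomial of $\alpha$. Then
\[
\prod_{\substack{f\text{ monic}\\ \deg f<n}}f\equiv\delta(\alpha)\pmod P,\qquad
h(P)\equiv(-1)^{(n-1)/2}\xi(\delta(\alpha))\pmod4.
\]
\end{prop}

\begin{proof}
Moore's determinant formula \cite[\S1.3]{Goss} states that
\[
\det\big(w_j^{q^i}\big)_{0\le i,j<n}=\prod_{j=0}^{n-1}\ \prod_{c_0,\dots,c_{j-1}\in\F_q}(w_j+c_{j-1}w_{j-1}+\dots+c_0w_0).
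\]
For $w_j=\alpha^j$, the left side is the Vandermonde determinant $\delta(\alpha)$. This is the first congruence.

The numerator of the zeta function of $y^2=P(t)$ is $\sum_f\left(\frac Pf\right)u^{\deg f}$, where $f$ runs over the monic polynomials of degree less than $n$; see \cite[Chapter 17]{Ros}. Thus $h(P)=\sum_f\left(\frac Pf\right)$. This is a sum of $1+q+\dots+q^{n-1}\equiv1\pmod4$ signs, so it is congruent modulo $4$ to the product of these signs. With $\Nm$ the norm from $\F_{q^n}$ to $\F_q$, we have
\[
\Big(\frac Pf\Big)=\xi\Big(\prod_{f(\beta)=0}P(\beta)\Big)=(-1)^{\deg f}\,\xi(\Nm f(\alpha)).
\]
Now $\sum_f\deg f=\sum_{d<n}dq^d\equiv(n-1)/2\pmod2$ and $\prod_f\Nm f(\alpha)=\delta(\alpha)^n$. The second congruence follows.
\end{proof}

Define $S_n(q)=\sum_\alpha\xi(\delta(\alpha))$, where $\alpha$ runs over the elements of degree exactly $n$ over $\F_q$. In particular $S_1(q)=q$. Proposition \ref{congruence} gives
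\begin{equation}\label{discrepancy}
N_n^+(q)-N_n^-(q)=(-1)^{(n-1)/2}S_n(q)/n.
\end{equation}

\subsection{The trace formula}\label{tracesec}
Let $\sigma$ be the cyclic shift of coordinates for which the fixed points of $\sigma\circ\Fr$ on $\A^n$ are
\[
x_\alpha=(\alpha,\alpha^q,\dots,\alpha^{q^{n-1}}),\qquad\alpha\in\F_{q^n}.
\]
Lift $\sigma$ to $Y_n$ as $(\sigma,1)$. Let $T_n(q)$ and $\tau_n(q)$ be the alternating traces of $\sigma\circ\Fr$ on $H_n$ and on $L_n$, respectively. Thus $\tau_1(q)=1$. Every odd power of $q$ is again $3$ modulo $4$, so these definitions apply to it as well.

\begin{prop}\label{lefschetz}
There are signs $\eta_{n,d}$, with $\eta_{n,1}=\eta_{n,n}=1$, such that
\begin{equation}\label{lefeq}
T_n(q)=\sum_{d\mid n}\eta_{n,d}\,S_d(q)\,\tau_{n/d}(q^d).
\end{equation}
\end{prop}

\begin{proof}
The automorphism $(\sigma,1)$ has finite order and commutes with $\Fr$. So $\sigma\circ\Fr$ is the Frobenius of a twisted $\F_q$-form of $(\A^n,\cK_n)$. By the Grothendieck--Lefschetz formula, $T_n(q)$ is the sum of its traces on the stalks at the points $x_\alpha$.

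Let $\alpha$ have degree $d$, and put $j=n/d$. Group the coordinates into $d$ blocks according to their index modulo $d$, and write
\[
\Delta_n=R\cdot\prod_{a=0}^{d-1}\Delta_j(x_a,x_{a+d},\dots,x_{a+(j-1)d}).
\]
A $j$-cycle is even, so $\sigma$ permutes the $d$ factors in the product cyclically with no change of sign. Hence $R$ is $\sigma$-invariant. At $x_\alpha$, all coordinates of the $a$-th block equal $\alpha^{q^a}$. Therefore $R(x_\alpha)=\eta_{n,d}\,\delta(\alpha)^{j^2}$, for a sign that depends only on $n$ and $d$ and equals $1$ when $d=1$ or $d=n$.

On the open set $\{R\ne0\}$, which contains $x_\alpha$, we have
\[
\cK_n\cong\cL_\xi(R)\otimes\cK_j^{\boxtimes d}.
\]
This isomorphism respects $\sigma\circ\Fr$ on $\{\Delta_n\ne0\}$, and hence on the intermediate extensions.

The first factor has trace $\xi(R(x_\alpha))=\eta_{n,d}\,\xi(\delta(\alpha))$ at $x_\alpha$. The stalk of the second is a tensor product of $d$ complexes, which $\sigma\circ\Fr$ permutes cyclically. Its alternating trace is therefore that of $(\sigma\circ\Fr)^d$ on one factor. This is the $j$-cycle composed with $\Fr^d$, acting on the stalk of $\cK_j$ at $(\alpha,\dots,\alpha)$. Translation by $\alpha$ is defined over $\F_{q^d}$, so that trace is $\tau_j(q^d)$. Summing over $\alpha$ gives \eqref{lefeq}.
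\end{proof}

\begin{prop}\label{shape}
Let $n>1$. There are a number $\kappa$ with $\kappa^2=\pm n$ and multisets $B,\Gamma\subset\Z[\sqrt{-1}]\smallsetminus\{0\}$, each of cardinality $\dim M_n$, such that
\[
T_n(q^e)=\kappa\sum_{\beta\in B}\beta^e,\qquad\tau_n(q^e)=\kappa\sum_{\gamma\in\Gamma}\gamma^e\qquad\text{for all odd }e\ge1.
\]
Their elements satisfy $q^{(n+2)/2}\le|\beta|\le q^{(3n+1)/4}$ and $|\gamma|\le q^{(n-2)/2}$.
\end{prop}

\begin{proof}
The map $\sigma\circ\Fr^e$ acts on cohomology by $\rho(\sigma^{-1})F^e$. Apply Proposition \ref{sqrt} to each $H_n^i$, and let $B$ consist of the eigenvalues of all the resulting operators $F_M$. By Theorem \ref{geom}(1), only even $i$ with $n+2\le i\le(3n+1)/2$ contribute. An eigenvalue in degree $i$ satisfies $\beta^4=q^{2i}$, so it is the integer $q^{i/2}$ times a fourth root of unity.

Since $V_{(n-1)/2}\otimes\sgn\cong V_{(n-1)/2}$, Lemma \ref{basic}(2) identifies $\Hom_{\frS_n}(V_{(n-1)/2},L_n^i)$ with the dual of $M_n^{2n-i}(n)$, compatibly with $F^4$. So this space vanishes unless $i$ is even and at most $n-2$, and $F^4$ has the single eigenvalue $q^{2i}$ on it. The same argument now produces $\Gamma$.
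\end{proof}

\subsection{Proof of the main theorem}\label{proofsec}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We show by induction on the odd non-square integer $n$ that
\[
S_n(q)=\tau_n(q)=0\qquad\text{for every }q\equiv3\pmod4.
\]
Let $d\mid n$ with $1<d<n$. At least one of $d$ and $n/d$ is not a square, so the corresponding term of \eqref{lefeq} vanishes by induction. What remains is
\[
S_n(q)=T_n(q)-q\,\tau_n(q).
\]
The left side is an integer. By Proposition \ref{shape}, the right side lies in $\sqrt n\cdot\Z[\sqrt{-1}]$. As $n$ is not a square, $\sqrt n\notin\Q(\sqrt{-1})$, and both sides are zero.

This argument applies to $q^e$ for every odd $e$. Hence $\sum_B\beta^e=\sum_\Gamma(q\gamma)^e$ for all odd $e$. We have $|\beta|\ge q^{(n+2)/2}>q^{n/2}\ge|q\gamma|$, so Lemma \ref{powers}(1) shows that both sums vanish. In particular $\tau_n(q)=0$, which completes the induction. Now use \eqref{discrepancy}.
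\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
For $n=1$ every class number is $1$, and both claims are clear. Let $n>1$. For $n=dj$ with $j>1$, Proposition \ref{shape} and Theorem \ref{geom}(2) give
\begin{equation}\label{lower}
|S_d(q)\,\tau_j(q^d)|\le q^d\cdot\sqrt j\,\dim M_j\cdot q^{d(j-2)/2}\le\sqrt n\,\exp(\pi\sqrt{2n})\,q^{n/2}.
\end{equation}
They also give $|T_n(q)|\le\sqrt n\,\exp(\pi\sqrt{2n})\,q^{(3n+1)/4}$. Since $n$ has at most $2\sqrt n$ divisors, \eqref{lefeq} yields
\[
|S_n(q)|\le2n\,\exp(\pi\sqrt{2n})\,q^{(3n+1)/4}.
\]
By \eqref{discrepancy}, this is part (2).

If $n$ is a square, then $B$ has odd cardinality by Theorem \ref{geom}(3). Lemma \ref{powers}(2) gives
\[
\limsup_{e\text{ odd}}|T_n(q^e)|\,q^{-e(n+2)/2}>0.
\]
By \eqref{lefeq} and \eqref{lower}, we have $S_n(q^e)=T_n(q^e)+O_n(q^{en/2})$. So $S_n(q^e)\ne0$ for infinitely many odd $e$, which is part (3).
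\end{proof}

\section{Example: degrees five and nine}\label{examples}
We end with a direct check of the smallest non-trivial case and the proof of Theorem \ref{nine}. Both use the following symmetry.

\begin{lemma}\label{mobius}
Let $n>1$ with $n\equiv1\pmod4$. Then $\PGL_2(\F_q)$ acts freely on the elements of degree $n$ and preserves $\xi(\delta(\alpha))$. In particular, $q(q^2-1)$ divides $S_n(q)$.
\end{lemma}

\begin{proof}
The fixed points of a non-trivial M\"obius transformation have degree at most $2$, so the action is free. Moreover,
\[
\delta\Big(\frac{a\alpha+b}{c\alpha+d}\Big)=(ad-bc)^{n(n-1)/2}\,\Nm(c\alpha+d)^{1-n}\,\delta(\alpha),
\]
and both exponents are even.
\end{proof}

\subsection{Degree five}
The group $\PGL_2(\F_3)$ has order $24$, which is prime to $5$. So it acts freely on the $48$ monic irreducible quintics over $\F_3$, with two orbits, and $h(P)$ modulo $4$ is constant on each.

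Let $s_k=\sum_{x\in\F_{3^k}}\xi(P(x))$, using the quadratic character of $\F_{3^k}$. The zeta function gives $h(P)=10+4s_1+(s_1^2+s_2)/2$. For $P=t^5-t+1$ one finds $(s_1,s_2)=(3,5)$ and $h(P)=29$. For $P=t^5+t^3+t-1$ one finds $(s_1,s_2)=(-3,1)$ and $h(P)=3$. The two orbits therefore have different residues. So $N_5^+(3)=N_5^-(3)=24$, in agreement with Theorem \ref{main}(1).

\subsection{Degree nine}

\begin{proof}[Proof of Theorem \ref{nine}]
We compute $P_{a,b}(u)$ from Corollary \ref{recursion} when $a>b$. When $a=b$ we use the relation $\sum_{a+b=n}(-1)^bP_{a,b}=0$ for $n\geq1$, which follows from \eqref{split}. Starting from $P_{0,0}=1$ and $P_{1,0}=u$, we obtain the following values of $P_{n-b,b}$:
\[
\begin{array}{c|ccccc}
 &b=0&b=1&b=2&b=3&b=4\\\hline
n=4&u^2&u^2&0&u^2&u^2\\
n=5&u^3&u^3&0&0&u^3\\
n=8&u^4&u^4&0&u^2&2u^2\\
n=9&u^5&u^5&0&u^3&2u^3
\end{array}
\]
By \eqref{split} and \eqref{poincare}, the last row shows that $M_{9,2}=0$, and then that $M_{9,3}$ and $M_9=M_{9,4}$ are each one-dimensional and lie in degree $12$.

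The proof of Proposition \ref{shape} now gives $T_9(q)=3\epsilon q^6$ and $\tau_9(q)=3\epsilon'q^3$, where $\epsilon$ and $\epsilon'$ are fourth roots of unity. Since $S_3(q)=0$, formula \eqref{lefeq} becomes
\[
S_9(q)=3q^4(\epsilon q^2-\epsilon').
\]
This is a real number, so $\epsilon,\epsilon'\in\{\pm1\}$. By Lemma \ref{mobius}, the integer $q^2-1\ge8$ divides $S_9(q)$, and hence divides $3(\epsilon-\epsilon')$. Therefore $\epsilon=\epsilon'$ and $|S_9(q)|=3q^4(q^2-1)$. The theorem follows from \eqref{discrepancy}.
\end{proof}

\end{document}
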